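# A short proof of convergence for the exp(Φ)₂ stochastic quantization equation in the full range α² < 8π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino, Kawabi and Kusuoka proved that the renormalized exp(Φ)₂ stochastic quantization equations on the two-dimensional torus converge almost surely, globally in time, for every α² < 8π and for general, possibly discontinuous, Fourier cut-offs. We give a short self-contained proof based on two estimates. The first constructs the multiplicative chaos in $H^{-1}$ by a single truncation and Parseval's identity. The second uses convexity of the exponential to show that the solution is a locally Hölder function of the chaos. The proof also gives a rate of convergence.

## 1. The theorem

Let $\Lambda=(\mathbb R/2\pi\mathbb Z)^2$ and $A=\frac12(1-\Delta)$. For $k\in\mathbb Z^2$ put $e_k(x)=(2\pi)^{-1}e^{ik\cdot x}$, $\hat f(k)=\int_\Lambda f\bar e_k$ and $\langle k\rangle^2=1+|k|^2$. The norm of the Sobolev space $H^s$ is given by
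$$\|f\|_s^2=\sum_k\langle k\rangle^{2s}|\hat f(k)|^2 .$$
Thus $\|\cdot\|_0$ is the $L^2$ norm. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and its extensions.

Let $\mu_0$ be the centred Gaussian measure on $\mathcal D'(\Lambda)$ with covariance $(1-\Delta)^{-1}$. Let $W$ be a cylindrical Brownian motion on $L^2(\Lambda)$ under a probability $\mathbb P$. For an initial value $\phi$, set
$$X_t=e^{-tA}\phi+\int_0^te^{-(t-s)A}\,dW_s .$$

A *cut-off* is an even function $\psi:\mathbb R^2\to[0,1]$ with $\psi(0)=1$ such that, for some $C,\kappa,\zeta>0$,
$$\psi(x)\le C|x|^{-2-\kappa},\qquad 1-\psi(x)\le C|x|^\zeta .$$
This is Hypothesis 1 of [HKK2]. Put
$$\psi_N(k)=\psi(2^{-N}k),\qquad P_Nf=\sum_k\psi_N(k)\hat f(k)e_k,\qquad C_N=\frac1{4\pi^2}\sum_k\frac{\psi_N(k)^2}{\langle k\rangle^2},$$
and consider
$$(\partial_t+A)\Phi^N=-\frac\alpha2\exp\Big(\alpha\Phi^N-\frac{\alpha^2}2C_N\Big)+P_N\dot W,\qquad \Phi^N_0=P_N\phi. \tag{1}$$
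As usual, $\Phi^N$ is called a classical solution if $\Phi^N-P_NX$ solves its equation, which no longer contains $\dot W$, classically.

**Theorem 1.** *Let $\alpha^2<8\pi$ and let $\psi$ be a cut-off. Then $\mu_0\otimes\mathbb P$-almost surely, (1) has a unique global classical solution for every $N$. There is a process $\Phi$, independent of $\psi$ up to null sets, such that for all $\varepsilon,T>0$ there are $c,C>0$ with*
$$\mathbb E^{\mu_0\otimes\mathbb P}\sup_{t\le T}\|\Phi^N_t-\Phi_t\|_{-\varepsilon}^2\le C2^{-cN}. \tag{2}$$
*In particular, for $\mu_0$-almost every $\phi$, $\mathbb P$-almost surely, $\Phi^N\to\Phi$ in $C([0,T];H^{-\varepsilon})$ and in $C([0,T];B^{-\varepsilon}_{p,p})$ for all $\varepsilon,T>0$ and $p\in[1,2]$.*

### Previous results

Garban [Ga] constructed strong solutions for small $\alpha$. Hoshino, Kawabi and Kusuoka [HKK1] and, independently, Oh, Robert and Wang [ORW] reached $\alpha^2<4\pi$. The full range is the main theorem of [HKK2] (Theorem 1.1 there). It asserts almost sure convergence in $C([0,T];B^{-\varepsilon}_{p,p})$ for $1<p<\min(2,8\pi/\alpha^2)$, and independence of $\psi$. Theorem 1 contains that statement under the same hypotheses.

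The proof in [HKK2] has two parts.

* The convergence of the chaos (Section 2 and the Appendix there) uses pointwise asymptotics of regularized Green functions, Kahane's convexity inequality and multifractal moment bounds. It also uses a quantitative version of Berestycki's thick-point argument [Be].
* The analysis of the equation (Section 4 there) uses products of continuous functions with positive Besov distributions, Schauder estimates in Besov spaces, compactness and a separate uniqueness theorem.

Kusuoka and Nagoji [KN] treat mixtures of exponentials. The most recent work is by Chevyrev and Hofstetter [CH]. For smooth mollifiers, they allow charges of both signs in the full range, prove convergence in negative Hölder spaces and construct a Markov process. They take the chaos estimate from [HKK2] (see [CH, Remark 2.3]), and treat the equation by Kato's inequality, Orlicz bounds and compactness. We do not address their more general model.

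The general constructions of the chaos in [Be, Sh] give convergence in probability of measures. They do not give the almost sure convergence in norm, for all cut-offs, that is used in [HKK2] and here.

### What is new

We replace both parts of the proof.

* Lemma 2 and Proposition 3 replace the whole chaos argument. The only asymptotic formula they need is $\sum_{|k|\le R}\langle k\rangle^{-2}=2\pi\log R+O(1)$.
* Proposition 4 replaces the whole analysis of the equation. It shows directly that the approximations are Cauchy, so no singular product, compactness argument or uniqueness theorem for the limit is needed.

To my knowledge the rate (2) is also new in this range.

The proof is complete at the end of Section 4. It quotes no result on multiplicative chaos or singular SPDEs. Beyond elementary inequalities, it uses Kolmogorov's continuity criterion and the classical solvability of a heat equation with a bounded Lipschitz nonlinearity. Section 5 contains complements that are not needed for Theorem 1.

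Several ideas are borrowed. Subtracting $X$ is due to Da Prato and Debussche [DD]. The sign of the remainder is used in [HKK1, ORW], and energy estimates in [ORW]. Martingale approximation of the chaos goes back to Kahane [Ka], and comparison with a sharp spectral cut-off appears in [Be]. Estimating martingale increments through a moment of order slightly above 1 is classical for cascades and for fields with finite-range decompositions; see for example [KP, LQT]. Those arguments use spatial independence, which Fourier cut-offs lack, and inequality (4) below takes its place. Inequality (10) is the usual subgradient inequality for convex gradient flows [Br].

### Parameters

Put $\gamma=\alpha^2/4\pi<2$. Fix $r\in(1,2)$ with $\gamma r<2$, and let
$$b=(r-1)(1-\gamma r/2)>0 .$$
Then fix $\theta\in(0,1)$ so small that $(1-\theta)b>2\theta$, and define $q\in(1,2)$ and $\sigma\in(0,1)$ by
$$\frac1q=1-\frac\theta2,\qquad \sigma=1-\theta^2 .$$
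Constants $c,C>0$ may change from line to line. They depend only on $\alpha$, these parameters, $\varepsilon$, $T$ and the cut-offs.

## 2. The chaos

In this section $\phi$ has law $\mu_0$. For an even summable function $a:\mathbb Z^2\to[0,1]$, define
$$\phi^a=\sum_ka(k)\hat\phi(k)e_k,\qquad S(a)=\frac{\alpha^2}{4\pi^2}\sum_k\frac{a(k)}{\langle k\rangle^2},\qquad M[a]=\exp\Big(\alpha\phi^a-\tfrac12S(a^2)\Big).$$
Almost surely the first series converges absolutely and uniformly. The fields $\phi^a$ are real and jointly Gaussian, and multipliers with disjoint supports give independent fields. At every point of $\Lambda$,
$$\mathbb E\,M[a]^p=e^{p(p-1)S(a^2)/2},\qquad \mathbb E\,M[a]M[a']=e^{S(aa')}.$$

Let $\chi_n$ be the indicator of $\{|k|\le2^n\}$. Comparison with an integral gives $S(\chi_n)=2\gamma n\log2+O(1)$. Hence, for every even $a:\mathbb Z^2\to[0,1]$,
$$\mathbb E\,M[a\chi_n](x)^p\le C2^{\gamma p(p-1)n}\qquad(1\le p\le2). \tag{3}$$

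For a random distribution $F$ write $\|F\|_*=(\mathbb E\|F\|_{-\sigma}^q)^{1/q}$.

**Lemma 2.** *Uniformly over even $a:\mathbb Z^2\to[0,1]$ and $n\ge0$,*
$$\big\|M[a\chi_{n+1}]-M[a\chi_n]\big\|_*\le C2^{-cn}.$$

*Proof.* The difference equals $gV$, where
$$g=M[a\chi_n],\qquad V=M[a(\chi_{n+1}-\chi_n)]-1$$
are independent. We have $\mathbb E|V(x)|\le2$ and $\mathbb E\,V(x)V(y)=Q(x-y)$, where
$$Q=e^K-1,\qquad K(x)=\frac{\alpha^2}{4\pi^2}\sum_{2^n<|k|\le2^{n+1}}\frac{a(k)^2}{\langle k\rangle^2}e^{ik\cdot x}.$$

*Step 1: a variance bound.* The sum defining $K$ has $O(4^n)$ terms, each of size $O(4^{-n})$. So $|K|\le C$ and, by Parseval, $\int K^2\le C4^{-n}$. Since $K$ is bounded, $|Q-K|\le CK^2$. Therefore
$$|\hat Q(k)|\le|\hat K(k)|+C\int K^2\le C4^{-n}\qquad\text{for all }k.$$
By Parseval again, for every deterministic complex $f\in L^2$,
$$\mathbb E\Big|\int fV\Big|^2=\iint f(x)\overline{f(y)}\,Q(x-y)\,dx\,dy\le C4^{-n}\|f\|_0^2. \tag{4}$$

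*Step 2: truncation.* Write $g=g_1+g_2$ with $g_1=g\mathbf 1_{\{g\le4^n\}}$. Both $4^{-n}g_1^2$ and $g_2$ are at most $4^{(1-r)n}g^r$. By (3) and the definition of $b$,
$$4^{(1-r)n}\,\mathbb E\,g(x)^r\le C4^{-bn}.$$
For $g_1$, condition on $g$ and apply (4) with $f=g_1\bar e_k$. For $g_2$, use independence and $\mathbb E|V|\le2$. This gives
$$\sup_k\mathbb E\,|\widehat{g_1V}(k)|^2\le C4^{-bn},\qquad \mathbb E\sup_k|\widehat{g_2V}(k)|\le\mathbb E\int g_2|V|\le C4^{-bn}.$$
Since $\sum_k\langle k\rangle^{-2-2\theta}<\infty$, we conclude that
$$\mathbb E\|gV\|_{-1-\theta}\le C2^{-bn}.$$

*Step 3: interpolation.* By (3) with $p=2$, we have $\mathbb E\|gV\|_0^2=Q(0)\,\mathbb E\|g\|_0^2\le C16^n$. Since $\sigma=(1-\theta)(1+\theta)$, Hölder's inequality in $k$ gives $\|f\|_{-\sigma}\le\|f\|_{-1-\theta}^{1-\theta}\|f\|_0^\theta$. Since $1/q=(1-\theta)+\theta/2$, Hölder's inequality in $\phi$ then gives
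$$\|gV\|_*\le\big(\mathbb E\|gV\|_{-1-\theta}\big)^{1-\theta}\big(\mathbb E\|gV\|_0^2\big)^{\theta/2}\le C2^{-((1-\theta)b-2\theta)n}.\qquad\square$$

Taking $a=1$, we see that $M[\chi_n]$ converges in $L^q(\mu_0;H^{-\sigma})$. Its limit $M=M(\phi)$ is a nonnegative distribution and does not involve $\psi$. Write
$$M_N(\phi)=M[\psi_N]=\exp\big(\alpha P_N\phi-\tfrac{\alpha^2}2C_N\big).$$

**Proposition 3.** *For every cut-off, $\|M_N-M\|_*\le C2^{-cN}$.*

*Proof.* Let $a=\psi_N$, which is summable. Almost surely $M[a\chi_j]\to M[a]$ uniformly as $j\to\infty$. Summing Lemma 2 and using Fatou's lemma, we get for every $n$
$$\|M[a]-M[a\chi_n]\|_*+\|M-M[\chi_n]\|_*\le C2^{-cn}.$$

It remains to compare the low frequencies. We have $a^2\le a$, and $1-a\le C2^{\zeta(n-N)}$ on the support of $\chi_n$. So at every point of $\Lambda$,
$$\begin{aligned}\mathbb E\big(M[a\chi_n]-M[\chi_n]\big)^2&=e^{S(a^2\chi_n)}-2e^{S(a\chi_n)}+e^{S(\chi_n)}\\&\le e^{S(\chi_n)}-e^{S(a\chi_n)}\\&\le S\big((1-a)\chi_n\big)\,e^{S(\chi_n)}\le C2^{\zeta(n-N)}16^n.\end{aligned}$$
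The last step uses $S(\chi_n)e^{S(\chi_n)}\le C(n+1)4^{\gamma n}\le C16^n$.

Choose $n=\lfloor\zeta N/(\zeta+6)\rfloor$. The right side is then at most $C4^{-n}$. As $\|F\|_*^2\le\mathbb E\|F\|_0^2$, we obtain $\|M[a\chi_n]-M[\chi_n]\|_*\le C2^{-n}$. The triangle inequality finishes the proof. $\square$

## 3. The deterministic estimate

Let $m\ge0$ be a continuous function on $[0,T]\times\Lambda$, and consider
$$(\partial_t+A)u=e^{-u}m,\qquad u_0=0. \tag{5}$$
If $e^{-u}$ is replaced by the bounded Lipschitz function $e^{-\max(u,0)}$, Picard iteration gives a continuous mild solution on $[0,T]$. It is nonnegative because the heat kernel is, so it solves (5). Continuous mild solutions of (5) are unique by Gronwall's lemma. If $m$ is Hölder continuous, $u$ is classical by standard parabolic regularity.

We use the energy identity. If $(\partial_t+A)z=f$ with $f\in L^2([0,T]\times\Lambda)$ and $z_0=0$, then
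$$\|z_t\|_0^2+\int_0^t\|z_s\|_1^2\,ds=2\int_0^t\langle z_s,f_s\rangle\,ds. \tag{6}$$
To check it, write it for each Fourier mode and sum.

Let $E=C([0,T];L^2)\cap L^2(0,T;H^1)$, and set
$$\|z\|_E^2=\sup_{t\le T}\|z_t\|_0^2+\int_0^T\|z_t\|_1^2\,dt,\qquad [m]=\Big(\int_0^T\|m_t\|_{-1}^q\,dt\Big)^{1/q}.$$
Note that
$$\int_\Lambda m_t=\langle m_t,1\rangle\le2\pi\|m_t\|_{-1}. \tag{7}$$
Since $ue^{-u}\le1$, (6) and (7) give
$$\|u\|_E^2\le C[m]. \tag{8}$$

**Proposition 4.** *Let $u,v$ solve (5) with continuous data $m,m'\ge0$ respectively. Then*
$$\|u-v\|_E^2\le C\,[m-m']^\theta\,\big([m]+[m']\big)^{1-\theta/2}. \tag{9}$$

*Proof.* Put $h=e^{-v}-e^{-u}$. By convexity of the exponential,
$$(u-v)e^{-u}\le h\le(u-v)e^{-v}. \tag{10}$$
As $m,m'\ge0$, it follows that
$$(u-v)(e^{-u}m-e^{-v}m')\le h\,(m-m').$$
So (6), applied to $z=u-v$, gives
$$\|u-v\|_E^2\le4\int_0^T|\langle h_t,m_t-m'_t\rangle|\,dt.$$

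Since $u,v\ge0$, we have $|h|\le1$. Also $\|h_t\|_1\le\|u_t\|_1+\|v_t\|_1$, because $x\mapsto1-e^{-x}$ is 1-Lipschitz on $[0,\infty)$ and vanishes at $0$. By duality and by (7), the integrand is therefore bounded by each of
$$\big(\|u_t\|_1+\|v_t\|_1\big)\|m_t-m'_t\|_{-1}\qquad\text{and}\qquad2\pi\big(\|m_t\|_{-1}+\|m'_t\|_{-1}\big).$$
Take the first bound to the power $\theta$ and the second to the power $1-\theta$. Apply Hölder's inequality in time, with $\frac\theta2+\frac\theta q+\frac{1-\theta}q=1$. The result is
$$\|u-v\|_E^2\le C\big(\|u\|_E+\|v\|_E\big)^\theta\,[m-m']^\theta\,\big([m]+[m']\big)^{1-\theta}.$$
Now (8) gives (9). $\square$

## 4. Proof of Theorem 1

We work under $\mu_0\otimes\mathbb P$.

**The linear part.** The Fourier modes of $X$ are stationary Ornstein–Uhlenbeck processes, and each $X_t$ has law $\mu_0$. For $0<\varepsilon\le1$,
$$\mathbb E\|X_t-X_s\|_{-\varepsilon}^2=2\sum_k\langle k\rangle^{-2-2\varepsilon}\big(1-e^{-|t-s|\langle k\rangle^2/2}\big)\le C|t-s|^{\varepsilon/2}.$$
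By equivalence of Gaussian moments and Kolmogorov's criterion, $X$ has Hölder paths in $H^{-\varepsilon}$ and $\mathbb E\sup_{t\le T}\|X_t\|_{-\varepsilon}^2<\infty$, for every $\varepsilon>0$.

With $\delta=\min(\zeta,\varepsilon/2)$ we have $1-\psi_N(k)\le C2^{-\delta N}|k|^\delta$. Hence
$$\mathbb E\sup_{t\le T}\|P_NX_t-X_t\|_{-\varepsilon}^2\le C4^{-\delta N}\,\mathbb E\sup_{t\le T}\|X_t\|_{-\varepsilon/2}^2\le C4^{-\delta N}. \tag{11}$$
If $\alpha=0$, then $\Phi^N=P_NX$ and this is (2). Assume from now on that $\alpha\ne0$.

**The remainder.** The substitution $\Phi^N=P_NX-u^N/\alpha$ turns (1) into (5) for $u^N$, with datum
$$m^N_t=\tfrac{\alpha^2}2M_N(X_t).$$
This datum is positive. It is Hölder continuous on $[0,T]\times\Lambda$, because $P_N$ maps $H^{-\kappa}$ boundedly into $H^2\subset C^{1/2}$. Section 3 thus gives the unique global classical solution of (1).

Put $m_t=\frac{\alpha^2}2M(X_t)$. Since each $X_t$ has law $\mu_0$, Proposition 3 and Fubini's theorem give
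$$\mathbb E[m^N-m]^q\le C2^{-cN},\qquad \mathbb E[m]^q<\infty. \tag{12}$$

Let $L\ge N$. Let $\bar m^L,\bar u^L$ be defined in the same way from a second cut-off $\bar\psi$, possibly equal to $\psi$. The limit $m$ in (12) is the same for both cut-offs. Take expectations in (9) and use Hölder's inequality, which applies because
$$\frac\theta q+\frac{1-\theta/2}q=1-\frac{\theta^2}4\le1.$$
With (12), this yields
$$\mathbb E\|u^N-\bar u^L\|_E^2\le C\big(\mathbb E[m^N-\bar m^L]^q\big)^{\theta/q}\Big(\mathbb E\big([m^N]+[\bar m^L]\big)^q\Big)^{(1-\theta/2)/q}\le C2^{-cN}.$$
So $(u^N)$ is Cauchy in $L^2(\mu_0\otimes\mathbb P;E)$. Its limit $u$ does not depend on the cut-off, and
$$\mathbb E\|u^N-u\|_E^2\le C2^{-cN}. \tag{13}$$
The limits for different $T$ are consistent. Set $\Phi=X-u/\alpha$. Then (11) and (13) give (2).

**Almost sure convergence.** The bound (2) is summable in $N$. Hence $\sum_N\sup_{t\le T}\|\Phi^N_t-\Phi_t\|_{-\varepsilon}^2<\infty$ almost surely, simultaneously for all $T\in\mathbb N$ and $1/\varepsilon\in\mathbb N$, and so for all $T,\varepsilon>0$. By Fubini's theorem, this holds $\mathbb P$-almost surely for $\mu_0$-almost every $\phi$.

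Finally, for $p\le2$ the Littlewood–Paley blocks satisfy
$$\|\Delta_jf\|_{L^p}\le C\|\Delta_jf\|_0\le C2^{j\varepsilon/2}\|f\|_{-\varepsilon/2}.$$
So $H^{-\varepsilon/2}$ embeds continuously in $B^{-\varepsilon}_{p,p}$, and the Besov convergence follows. This completes the proof of Theorem 1. $\blacksquare$

## 5. Complements

In [HKK2] the strong solution is defined as the limit $\Phi$. We add short proofs of its other main properties. Throughout, $\alpha\neq0$.

### 5.1 The limit equation has exactly one solution

Let $m_t=\frac{\alpha^2}2M(X_t)$. For almost every $t$ this is a nonnegative element of $H^{-1}$. By mollification, $\langle m_t,h\rangle\ge0$ for $0\le h\in H^1$. Hence $|\langle m_t,h\rangle|\le\|h\|_{L^\infty}\langle m_t,1\rangle$ for bounded $h\in H^1$.

**Proposition 5.** *Almost surely, $u=\alpha(X-\Phi)$ is the only nonnegative element of $L^1(0,T;H^1)$ such that*
$$\langle u_t,f\rangle+\int_0^t\langle u_s,Af\rangle\,ds=\int_0^t\langle m_s,e^{-u_s}f\rangle\,ds\qquad(t\le T,\ f\in C^\infty(\Lambda)). \tag{14}$$

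*Proof.* The bounds (12) and (13) are summable. So almost surely $m^N_s\to m_s$ in $H^{-1}$ and $u^N_s\to u_s$ in $H^1$ for almost every $s$, and $\sup_N\|m^N_s\|_{-1}$ is integrable in $s$. For such $s$, the functions $e^{-u^N_s}f$ are uniformly bounded and converge weakly in $H^1$ to $e^{-u_s}f$. Dominated convergence gives (14).

Let $v$ be another solution. Put $z=u-v$ and $z^\delta=e^{\delta\Delta}z$. Test the equation for $z^\delta$ with $\tanh z^\delta$. Since $\langle Az^\delta,\tanh z^\delta\rangle\ge0$,
$$\int_\Lambda\log\cosh z^\delta_t\le\int_0^t\big\langle m_s,(e^{-u_s}-e^{-v_s})\,e^{\delta\Delta}\tanh z^\delta_s\big\rangle\,ds.$$
For almost every $s$, the function paired with $m_s$ is bounded by 1, and is bounded in $H^1$ uniformly in $\delta$. As $\delta\to0$ it converges in $L^2$, hence weakly in $H^1$, to $(e^{-u_s}-e^{-v_s})\tanh z_s\le0$. By dominated convergence the right side has a nonpositive limit. Thus $z=0$. $\square$

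### 5.2 The Gibbs measure

Let $\mu_N$ and $\mu$ be the probability measures proportional to $e^{-\langle M_N,1\rangle}\mu_0$ and $e^{-\langle M,1\rangle}\mu_0$. Then $\mu\le C\mu_0$, and Proposition 3 shows that $\mu_N\to\mu$ in total variation. Consider
$$(\partial_t+A)\tilde\Phi^N=-\tfrac\alpha2P_NM_N(\tilde\Phi^N)+\dot W,\qquad\tilde\Phi^N_0=\phi.$$
The next statement contains [HKK2, Theorem 1.5].

**Proposition 6.** *Suppose that each $P_N$ preserves positivity. Then (2) holds with $\tilde\Phi^N$ in place of $\Phi^N$. Started from $\mu_N$, the process $\tilde\Phi^N$ is stationary and converges in law in $C([0,T];H^{-\varepsilon})$ to $\Phi$ started from $\mu$. The latter has law $\mu$ at every time.*

*Proof.* In this proof write $P,m,u$ for $P_N,m^N,u^N$. The function $w=\alpha(X-\tilde\Phi^N)$ satisfies $(\partial_t+A)w=P(e^{-Pw}m)$ with $w_0=0$. As in Section 3, this equation has a unique solution, which is nonnegative and satisfies (8).

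By the symmetry of $P$ and two applications of (10),
$$\langle w-u,P(e^{-Pw}m)-e^{-u}m\rangle\le\langle m,h\rangle,\qquad h=(e^{-Pu}-e^{-u})+(e^{-w}-e^{-Pw}).$$
Put $\rho_t=\|u_t\|_1+\|w_t\|_1$. Then $|h|\le2$, $\|h_t\|_1\le2\rho_t$ and $\|h_t\|_0\le C2^{-cN}\rho_t$. Since $\sigma<1$, interpolation gives $\|h_t\|_\sigma\le C2^{-cN}\rho_t$. Hence
$$|\langle m_t,h_t\rangle|\le C\|m_t\|_{-\sigma}\min(1,2^{-cN}\rho_t)\le C2^{-c\theta N}\|m_t\|_{-\sigma}\,\rho_t^\theta.$$
Apply (6), then Hölder's inequality jointly in time and probability with exponents $q$ and $2/\theta$. By Proposition 3 and (8), we get $\mathbb E\|w-u\|_E^2\le C2^{-cN}$. Together with (13), this proves the first claim. Convergence in law follows because $\mu_N\to\mu$ in total variation and $\mu\le C\mu_0$.

Stationarity at fixed $N$ is standard. If $P$ has finite rank, the equation splits into a non-explosive finite-dimensional gradient diffusion and independent Ornstein–Uhlenbeck modes, and $\mu_N$ is its Gibbs measure. In general, compose $P$ with the Fejér mean of order $L$, which preserves positivity, and let $L\to\infty$ with $C_N$ fixed. The remainders $w$ converge uniformly by Gronwall's lemma, and the Gibbs measures converge in total variation by bounded convergence. So $\mu_N$ is invariant. Letting $N\to\infty$ gives the last claim. $\square$

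### 5.3 Stationary weak solutions equal Φ

**Proposition 7.** *Let $\Psi$ be a continuous $\mathcal D'(\Lambda)$-valued process, with $\Psi_0$ independent of $W$ and each $\Psi_t$ of law $\mu$. Suppose that $(\partial_t+A)\Psi=-\frac\alpha2M(\Psi)+\dot W$ in the sense of distributions. Then $\Psi$ is almost surely the process $\Phi$ started from $\Psi_0$.*

*Proof.* Start $X$ from $\Psi_0$ and put
$$v_t=\alpha(X_t-\Psi_t)=\frac{\alpha^2}2\int_0^te^{-(t-s)A}M(\Psi_s)\,ds\ge0.$$
Since $\mu\le C\mu_0$, we have $M(\Psi)\in L^1(0,T;H^{-\sigma})$ almost surely. Fix $\beta\in(1,2-\sigma)$. The bound $\|e^{-tA}f\|_\beta\le Ct^{-(\beta+\sigma)/2}\|f\|_{-\sigma}$ gives $v\in L^1(0,T;H^\beta)$. So for almost every $t$, $P_Nv_t\to v_t$ uniformly and in $H^1$.

By Proposition 3, $M_N\to M$ in $H^{-1}$, $\mu_0$-almost everywhere. The laws of $X_t$ and $\Psi_t$ are absolutely continuous with respect to $\mu_0$. Hence, almost surely and for almost every $t$, we may pass to the limit in
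$$\langle M_N(\Psi_t),f\rangle=\langle M_N(X_t),e^{-P_Nv_t}f\rangle\qquad(f\in C^\infty(\Lambda)).$$
So $v$ satisfies (14), and Proposition 5 applies. $\square$

Proposition 7 is the identification step of [HKK2, Theorem 1.7]. The other step there shows that the diffusion given by Dirichlet form theory is such a weak solution. We do not reprove that step.
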